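# Local and Occupation Times from Noisy High-Frequency Data: Optimal Rates, Efficiency Bounds, and an Application to Corridor Times

Claude

*Autonomous unpublished manuscript*

**ABSTRACT. We determine how precisely the local time and the occupation time of a continuous semimartingale can be recovered from $n$ observations with microstructure noise. The optimal rates are $n^{-1/8}$ and $n^{-3/8}$. We construct estimators that attain these rates and prove feasible stable central limit theorems with explicit variances. The volatility is unknown, may show leverage, and needs only Hölder regularity above $1/4$. The noise law is unknown as well. For Gaussian noise and no leverage we prove that no estimator is asymptotically more concentrated, even if it knows the volatility path. As an application, we obtain confidence intervals for the time a price spends in a corridor.**

## 1 Introduction

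The time an asset price spends above a barrier determines the payoff of many path-dependent contracts. Its density, the local time, measures how much information a path carries about a given price level. We study both for a continuous semimartingale

$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1]. \tag{1}$$

Fix a level $a$ and let $L^a$ be the semimartingale local time there. The objects of interest are

$$\ell_t=\int_0^t\sigma_s^{-2}\,dL^a_s,\qquad O_t=\int_0^t\mathbf 1_{\{X_s>a\}}\,ds .$$

Thus $\ell_t$ is the density at $a$ of the occupation measure of $X$ on $[0,t]$.

When $X_{i/n}$ is observed exactly, the theory is well developed. Following Borodin (1986), Jacod (1998) proved stable limit theorems for local time estimators at rate $n^{-1/4}$. Ngo and Ogawa (2011) obtained the rate $n^{-3/4}$ for occupation times, and Altmeyer (2021) treated general occupation functionals. The work closest to ours is Ivanovs and Podolskij (2022), who found the limit laws of the $L^2$-optimal estimators, namely the conditional expectations given the data. Amorino, Jaramillo and Podolskij (2022) extended this to stable Lévy processes.

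Transaction prices, however, contain microstructure noise. The empirical occupation measure then converges to a convolution with the noise law, so it is inconsistent. For integrated volatility the effect of noise is understood: Gloter and Jacod (2001) found the optimal rate, Zhang (2006) and Jacod et al. (2009) attained it by smoothing, and Reiß (2011) found the efficiency bound. Maillet and Szymanski (2024) estimate an invariant density from noisy data over a growing horizon. For local and occupation times on a fixed horizon, to our knowledge, neither the optimal rate nor a limit law nor an efficiency bound has been available under noise.

We supply all three. Theorem 2.1 gives the limit law of our estimators, and Theorem 3.1 shows that this law is optimal under Gaussian noise. The volatility need not be a semimartingale.

The estimators imitate the conditional expectation, as in Ivanovs and Podolskij (2022). They use the classical exponential smoother for a random walk in noise (Whittle, 1963). The reduction of the error to a martingale follows the strategy of Jacod (1998). The new difficulty is that the smoother depends on the volatility, and inserting a pilot estimate could create a bias far larger than the optimal error. We show that this bias is the integral of a kernel of total mass zero along the path, and we bound such integrals for Hölder volatility.

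Section 2 introduces the estimators and their limit theory. Section 3 gives the lower bound, and Section 4 treats corridor times. All proofs are in the Appendix.

## 2 Estimation of Local and Occupation Times under Microstructure Noise

**Assumption 1.** The process (1) is defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. The drift is progressively measurable and locally bounded. The volatility is adapted and strictly positive, and its paths are $\alpha$-Hölder for some $\alpha\in(1/4,1/2)$.

**Assumption 2.** We observe $Y_i=X_{i/n}+\epsilon_i$, $i=0,\dots,n$. The $\epsilon_i$ are i.i.d., centred and independent of $\mathcal F$, with variance $\eta^2>0$ and finite moments of all orders.

Assumption 1 allows any dependence between $\sigma$ and $W$. It covers positive continuous Itô volatilities and fractional volatilities with Hurst index above $1/4$. Throughout, $h=n^{-1/4}$, and $\varphi_v$ and $\Phi_v$ are the density and distribution function of $N(0,v)$.

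### 2.1 The Smoothed Estimators

Put $\Delta=\lceil n^{15/16}\rceil/n$ and split time into blocks $I_m=(m\Delta,(m+1)\Delta]\cap[0,1]$. The tuning on each block is computed from earlier data. Let $\bar Y(s)$ be the mean of the $Y_i$ with $i/n\in(s-h^2,s]$. With $R=\lceil n^{3/16}\rceil$ and $s_{m,r}=(m-1)\Delta+r\Delta/R$, define for $m\ge1$

$$\hat\sigma_m^2=\frac1\Delta\sum_{r=2}^R\big(\bar Y(s_{m,r})-\bar Y(s_{m,r-1})\big)^2,\qquad \hat\eta_m^2=\frac1{2n\Delta}\sum_{i/n\in I_{m-1}}(Y_i-Y_{i-1})^2. \tag{2}$$

If $m=0$, or if one of these vanishes, set $\hat\sigma_m=\hat\eta_m=1$. For $i/n\in I_m$ let

$$\kappa_i=\hat\sigma_m/\hat\eta_m,\qquad v_i=\hat\sigma_m\hat\eta_m/2,\qquad q_i=e^{-\kappa_ih^2},\qquad \tilde X_i=\frac{1-q_i}{1+q_i}\sum_{j=0}^nq_i^{|i-j|}Y_j. \tag{3}$$

The estimators are

$$\hat\ell_t=\frac1n\sum_{1\le i\le nt}\varphi_{v_ih^2}(\tilde X_i-a),\qquad \hat O_t=\frac1n\sum_{1\le i\le nt}\Phi_{v_ih^2}(\tilde X_i-a). \tag{4}$$

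### 2.2 Asymptotic Distribution

Introduce the constants

$$\mathfrak c_0=\sqrt{\tfrac2\pi}\int_0^\infty\!\big(u^{-1/2}-(u+e^{-u})^{-1/2}\big)du\approx0.91,\qquad \mathfrak c_1=\sqrt{\tfrac2\pi}\int_0^\infty\!\big((u+e^{-u})^{1/2}-u^{1/2}\big)du\approx0.42,$$

and the random variances

$$\Gamma_k(t)=\mathfrak c_k\,\eta^{k+1/2}\int_0^t\sigma_s^{k-3/2}\,d\ell_s,\qquad \Gamma_k=\Gamma_k(1),\qquad k=0,1. \tag{5}$$

**Theorem 2.1.** *Under Assumptions 1 and 2,*

$$\Big(n^{1/8}(\hat\ell_1-\ell_1),\ n^{3/8}(\hat O_1-O_1)\Big)\ \longrightarrow\ \big(\Gamma_0^{1/2}N_0,\ \Gamma_1^{1/2}N_1\big)$$

*$\mathcal F$-stably in law, where $N_0,N_1$ are independent standard normal variables, independent of $\mathcal F$.*

**Remark 1.** Noise halves both rate exponents. There is no asymptotic bias, also under leverage, and the noise law enters only through $\eta$.

### 2.3 Studentization

Let $\hat\Gamma_k=\mathfrak c_k\int_0^1\hat\eta_s^{k+1/2}\hat\sigma_s^{k-3/2}\,d\hat\ell_s$, where $(\hat\sigma_s,\hat\eta_s)=(\hat\sigma_m,\hat\eta_m)$ on $I_m$.

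**Proposition 2.2.** *Under Assumptions 1 and 2, $\hat\Gamma_k\to\Gamma_k$ in probability. Hence, on $\{\ell_1>0\}$, the vector*

$$\big(n^{1/8}\hat\Gamma_0^{-1/2}(\hat\ell_1-\ell_1),\ n^{3/8}\hat\Gamma_1^{-1/2}(\hat O_1-O_1)\big)$$

*converges stably to a standard normal vector.*

## 3 Asymptotic Efficiency

Write $\theta_0=\ell_1$ and $\theta_1=O_1$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold with Gaussian noise, $b=0$, and deterministic $X_0$ and $\sigma$. Let $T_n$ be any estimators, possibly depending on $X_0$, $\sigma$ and $\eta$. For $k=0,1$ and every $z>0$,*

$$\limsup_{n\to\infty}\mathbb P\big(n^{(1+2k)/8}|T_n-\theta_k|\le z\big)\le\mathbb P\big(\Gamma_k^{1/2}|N_k|\le z\big). \tag{6}$$

*The bound persists if the law of $X$ is replaced by one that is absolutely continuous with respect to it. It also persists if $b=0$ and $(X_0,\sigma)$ is random and independent of $W$.*

By Theorem 2.1, the estimators (4) attain equality in (6) for every $z$. Integrating (6) also gives

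$$\liminf_{n\to\infty} n^{(1+2k)/4}\,\mathbb E(T_n-\theta_k)^2\ge\mathbb E\Gamma_k .$$

So the rates and the constants are sharp, and estimating $\sigma$ and $\eta$ costs nothing asymptotically.

**Remark 2.** Theorem 2.1 holds for every noise law in Assumption 2, so Gaussian noise is least favourable for given $\eta$. We do not determine the best constant for a specific non-Gaussian law. We prove no lower bound under leverage, and we do not treat $\alpha\le1/4$.

## 4 An Application to Corridor Times

A range accrual contract pays according to the time $O_1(a)-O_1(a')$ that $X$ spends in $(a,a']$. Here the argument indicates the level.

**Corollary 4.1.** *Let Assumptions 1 and 2 hold and let $a<a'$. On $\{\ell_1(a)+\ell_1(a')>0\}$, the interval*

$$\hat O_1(a)-\hat O_1(a')\ \pm\ z\,n^{-3/8}\big(\hat\Gamma_1(a)+\hat\Gamma_1(a')\big)^{1/2}$$

*covers the corridor time with limiting conditional probability $2\Phi_1(z)-1$.*

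# APPENDIX: PROOFS

## A Preliminaries

**Reductions.** By stopping, we may assume that $X_0$, $b$, $\sigma$, $1/\sigma$ and the $\alpha$-Hölder seminorm of $\sigma$ are bounded by a constant. Stable convergence is preserved under an equivalent change of measure on $\mathcal F$, so Girsanov's theorem lets us take $b=0$. We continue $X$ to $[0,2]$ with constant volatility. The letter $C$ denotes constants independent of $n$.

**Coupling of the noise.** We use the following theorem of Sakhanenko (1985). For $p\ge2$, the variables $\epsilon_1,\dots,\epsilon_N$ can be realized together with a Brownian motion $B'$ so that

$$\mathbb E\max_{j\le N}|\epsilon_1+\dots+\epsilon_j-\eta B'_j|^p\le C_pN\,\mathbb E|\epsilon_1|^p .$$

Apply this with $p=1000$, independently on each block and independently of $\mathcal F$. We obtain a Brownian motion $B=B^n$ such that, with probability $1-O(n^{-9})$,

$$\Big|\sum_{m\Delta<j/n\le i/n}\epsilon_j-\eta\sqrt n\,(B_{i/n}-B_{m\Delta})\Big|\le n^{1/100}\qquad\text{for all $m$ and all } i/n\in I_m. \tag{A.1}$$

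Let $\mathcal G_t$ be generated by $\mathcal F_t$, by $(B_s)_{s\le t}$, and by the $\epsilon_i$ with $i/n\le\Delta\lfloor t/\Delta\rfloor$. Then $W$ and $B$ are independent $(\mathcal G_t)$-Brownian motions.

**Admissible tuning.** Call a process $(\kappa_t,v_t)$ *admissible* if the following hold.

* It takes values in a fixed compact subset of $(0,\infty)^2$.
* On $I_m$ it is $\mathcal G_{m\Delta}$-measurable and $\alpha$-Hölder with a fixed constant.
* Outside $I_0$, $|\kappa_t-\sigma_t/\eta|+|v_t-\sigma_t\eta/2|\le Ch^{1/16}$.

Any such process defines estimators through (3) and (4), using its values at $i/n$.

**Rescaling.** Put $T=h^{-2}$ and $x_s=(X_{h^2s}-a)/h$. In the rest of the Appendix, $\sigma$, $\kappa$, $v$, $W$, $B$ and $\mathcal G$ refer to this time scale unless stated otherwise. Then $dx=\sigma\,dW$, observations are $h^2$ apart, and $\lambda_s=\ell_{h^2s}/h$ is the occupation density of $x$ at zero. Moreover,

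$$|\sigma_s-\sigma_{s'}|\le C\omega|s-s'|^\alpha,\qquad \omega=h^{2\alpha}.$$

The condition $\alpha>1/4$ means that $\omega$ is smaller than $h^{1/2}$ by a power of $h$.

Tanaka's formula bounds the expected local time of $x$ on an interval $I$ by $C|I|^{1/2}$, at every level. Hence

$$\mathbb E\int_Id\lambda\le C|I|^{1/2},\qquad \mathbb E\int_I\mathbf 1_{\{|x_s|\le r\}}ds\le Cr|I|^{1/2}. \tag{A.2}$$

Set $K=(\log n)^2$. We write $U_n\lesssim a_n$ if $\mathbb E|U_n|\le CK^Ca_n$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. Except on an event of negligible probability, $x$ and $B$ oscillate by at most $K^2$ on each interval of length $4K$.

**Lemma A.1.** *Let $r>0$, and let $\mathcal T\subset[0,T]$ be a union of $P$ disjoint intervals. Let $(\psi_s)$ be an adapted family of Borel functions vanishing outside $[-r,r]$. Suppose that on each of the intervals*

$$|\psi_s|\le e/r,\qquad|\psi_s-\psi_{s'}|\le\omega|s-s'|^\alpha/r,$$

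*where the deterministic number $e=e_s\le1$ may depend on the interval. With $m_s=\int\psi_s(y)dy$,*

$$\mathbb E\Big|\int_{\mathcal T}\psi_s(x_s)ds-\int_{\mathcal T}m_s\,d\lambda_s\Big|\le C\Big\{\Big(\mathbb E\int_{\mathcal T}e_s^2\mathbf 1_{\{|x_s|\le r\}}ds\Big)^{1/2}+Pr+\frac{\omega r^{2\alpha}}h\Big\}.$$

*Proof.* Define

$$\Psi_s(y)=\sigma_s^{-2}\Big(\int|y-z|\,\psi_s(z)dz-m_s|y|\Big).$$

This function is constant on each side of $[-r,r]$. It satisfies $|\Psi_s'|\le Ce_s$ and $|\Psi_s|\le Cr$. Within one interval, $|\Psi_s-\Psi_{s'}|\le Cr\omega|s-s'|^\alpha$.

Bisect each interval repeatedly until its cells have length at most $r^2$. On a final cell $[u,u']$, the Itô–Tanaka formula gives

$$\Psi_u(x_{u'})-\Psi_u(x_u)=\int_u^{u'}\Psi_u'(x_s)dx_s+\int_u^{u'}\frac{\sigma_s^2}{\sigma_u^2}\big(\psi_u(x_s)ds-m_u\,d\lambda_s\big).$$

Sum over the final cells. By (A.2), the sum of the last integrals differs from the quantity in the lemma by at most $C\omega r^{2\alpha}/h$ in $L^1$. Itô's isometry bounds the sum of the stochastic integrals by the first term of the claim.

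For the left-hand sides we use the dyadic argument familiar from Young integration. Before any bisection, their sum is at most $CPr$ in absolute value. Bisecting $[u,u']$ at $\bar u$ changes the sum by

$$(\Psi_{\bar u}-\Psi_u)(x_{u'})-(\Psi_{\bar u}-\Psi_u)(x_{\bar u}).$$

This is at most $Cr\omega|u'-u|^\alpha$, and it vanishes unless $x$ visits $[-r,r]$ during the cell.

Fix a dyadic number $l$. The bisected cells with length in $(l/2,l]$ are disjoint, and they exist only if $l>r^2$. After the first visit within such a cell, Doob's inequality shows that $x$ spends expected time at least $l/2$ in $[-C\sqrt l,C\sqrt l]$ during the next $l$ time units. Each time point is counted for boundedly many cells. By (A.2), the expected number of visited cells is therefore at most $C\sqrt{T/l}$.

Since $\alpha<1/2$, summing $Cr\omega l^{\alpha}\sqrt{T/l}$ over dyadic $l>r^2$ gives $C\omega r^{2\alpha}/h$. $\square$

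**Lemma A.2.** *Let $g_v=\pi_0\varphi_v+\pi_1\Phi_v$ with bounded coefficients, and let $u_t,u_t'$ lie in a fixed compact subset of $(0,\infty)$. Suppose that, with probability $1-O(n^{-8})$ uniformly in $t\in\mathcal T$,*

$$|y_t-x_t|\le CK^2,\qquad|y_t-y_t'|+|u_t-u_t'|\le\varepsilon_n,$$

*where $h\le\varepsilon_n\le1$. Then $\int_{\mathcal T}|g_{u_t}(y_t)-g_{u_t'}(y_t')|\,dt\lesssim\varepsilon_n/h$.*

*Proof.* The integrand is bounded. On the stated event it is at most $C\varepsilon_n$, and it is negligible if $|x_t|>K^3$. Apply (A.2). $\square$

## B Proofs of Sections 2 and 4

**Proposition B.1.** *Work under the reductions above, with an admissible tuning. For deterministic step functions $\pi_0,\pi_1$ on $[0,1]$, the variables*

$$Z_n=n^{1/8}\int_0^1\pi_0\,d(\hat\ell-\ell)+n^{3/8}\int_0^1\pi_1\,d(\hat O-O)$$

*are uniformly integrable. They converge $\mathcal F$-stably to a centred mixed normal law with variance $\Gamma=\int\pi_0^2\,d\Gamma_0+\int\pi_1^2\,d\Gamma_1$.*

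*Proof.* Cut $[0,T]$ at the block endpoints and at the jumps of $\pi_0,\pi_1$. This gives $P\le Ch^{-1/4}$ pieces. On each piece put $g_v=\pi_0\varphi_v+\pi_1\Phi_v$. With $i=\lceil t/h^2\rceil$,

$$h^{-1/2}Z_n=\int_0^Tg_{v_i}\Big(\frac{\tilde X_i-a}h\Big)dt-\int_0^T\big(\pi_0\,d\lambda_t+\pi_1\mathbf 1_{\{x_t>0\}}dt\big),$$

up to a bounded term from the endpoints of the step functions. We may discard any term that is $o(h^{-1/2})$ in $L^1$. Fix $0<\beta<(4\alpha-1)/16$ and put $\rho=h^{2\beta}$.

**Step 1: Passage to continuous observations.** Let $\mathcal T$ be the set of times at distance at least $K$ from all endpoints of pieces. By (A.2), its complement contributes $\lesssim P$. For $t\in\mathcal T$ define

$$w_t(u)=\frac{\kappa_t}2e^{-\kappa_t|u|},\qquad\bar w_t(u)=\int_u^\infty w_t(u')\,du',$$

and, for $|s-t|\le K$,

$$y_{t,s}=x_{t-K}+\int_{t-K}^s\bar w_t(u-t)\,dx_u+\eta\int_{t-K}^sw_t(u-t)\,dB_u,\qquad\tilde x_t=y_{t,t+K}.$$

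Integration by parts bounds $|y_{t,s}-x_t|$ by a constant times the oscillations of $x$ and $B$ on the window. It also shows that the signal part of $\tilde x_t$ equals $\int_{t-K}^{t+K}w_t(u-t)x_u\,du$, up to a negligible error.

We now compare $\tilde x_t$ with $(\tilde X_i-a)/h$. The weights in (3), divided by $h^2$, form a step function of bounded variation. This function is within $O(h)$ of $w_t(\cdot-t)$ and has negligible mass outside the window. The two signal parts therefore differ by at most $CK^3h$, except with negligible probability.

For the noise part, summation by parts and (A.1) replace the $\epsilon_j$ by increments of $B$, at a cost of $Chn^{1/100}$. The remaining difference is conditionally Gaussian with standard deviation $O(hK^{1/2})$. Altogether,

$$|(\tilde X_i-a)/h-\tilde x_t|\le h^{9/10}$$

with probability $1-O(n^{-8})$. By Lemma A.2, we may replace the estimator by $\int_{\mathcal T}g_{v_t}(\tilde x_t)dt$.

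Next apply Lemma A.1 with $r=K\sqrt\rho$ to $\varphi_\rho$ and to $\Phi_\rho-\mathbf 1_{(0,\infty)}$. Their integrals are one and zero. Here and below, we truncate kernels to $[-r,r]$ at negligible cost and divide them by a power of $K$ to meet the hypotheses. It follows that the target may be replaced by $\int_{\mathcal T}g_\rho(x_t)dt$, with error

$$\lesssim h^{\beta/2-1/2}+P+\omega/h .$$

It remains to study $\int_{\mathcal T}\big(g_{v_t}(\tilde x_t)-g_\rho(x_t)\big)dt$.

**Step 2: Martingale representation.** Put $c_t=\sigma_{t-K}^2$ and

$$p_{t,s}=v_t+\int_s^{t+K}\big(c_t\bar w_t^2+\eta^2w_t^2\big)(u-t)\,du,\qquad p^0_{t,s}=\rho+c_t(t-s)\quad(s\le t).$$

Apply Itô's formula in $s$ to $g_{p_{t,s}}(y_{t,s})$ and to $g_{p^0_{t,s}}(x_s)$, using $\partial_vg_v=g_v''/2$. With $w,\bar w$ evaluated at $s-t$, we get

$$\begin{aligned}g_{v_t}(\tilde x_t)-g_\rho(x_t)={}&\big(g_{p_{t,t-K}}-g_{p^0_{t,t-K}}\big)(x_{t-K})\\&+\frac12\int_{t-K}^{t+K}(\sigma_s^2-c_t)\big[\bar w^2g_p''(y_{t,s})-\mathbf 1_{\{s<t\}}g_{p^0}''(x_s)\big]ds\\&+\int_{t-K}^{t+K}\big[\bar w\,g_p'(y_{t,s})-\mathbf 1_{\{s<t\}}g_{p^0}'(x_s)\big]dx_s+\eta\int_{t-K}^{t+K}w\,g_p'(y_{t,s})\,dB_s .\end{aligned}\tag{B.1}$$

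The second line is at most $CK^2\omega\rho^{-3/2}$, and it is negligible in mean on $\{|x_t|>K^3\}$. Its integral over $\mathcal T$ is thus $\lesssim h^{2\alpha-3\beta-1}$, which can be discarded.

The first line contains the bias from the tuning. We have

$$\int\big(\bar w_t^2-\mathbf 1_{(-\infty,0)}\big)=-\frac3{4\kappa_t},\qquad\int w_t^2=\frac{\kappa_t}4 .$$

Hence, up to a negligible error,

$$p_{t,t-K}-p^0_{t,t-K}=v_t-\frac{3c_t}{4\kappa_t}+\frac{\eta^2\kappa_t}4-\rho. \tag{B.2}$$

The first three terms cancel when $\kappa_t=\sqrt{c_t}/\eta$ and $v_t=\sqrt{c_t}\,\eta/2$. So (B.2) is $O(h^{1/16}+\rho)$ outside the first block, and it is bounded on that block.

The kernel in the first line of (B.1) has integral zero, and its supremum is at most a constant times the absolute value of (B.2). It is $\mathcal G_{t-K}$-measurable and $\alpha$-Hölder in $t$ with constant $CK\omega$. Lemma A.1 with $r=K^2$, followed by (A.2), shows that this line contributes

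$$\lesssim(\Delta^{1/4}+h^{1/16}+\rho)\,h^{-1/2}+P+\omega/h .$$

This can be discarded too.

By the stochastic Fubini theorem, $Z_n-M_n\to0$ in $L^1$, where $M_n=h^{1/2}\int_0^T(A_s\,dW_s+A_s'\,dB_s)$ and

$$A_s=\sigma_s\int\big[\bar w_t(s-t)\,g_{p_{t,s}}'(y_{t,s})-\mathbf 1_{\{s<t\}}g_{p^0_{t,s}}'(x_s)\big]dt,\qquad A_s'=\eta\int w_t(s-t)\,g_{p_{t,s}}'(y_{t,s})\,dt .$$

Both integrals run over $\mathcal T\cap[s-K,s+K]$, so the integrands are adapted. Since $\int_0^\infty|y|u^{-3/2}e^{-y^2/(Cu)}du$ is bounded uniformly in $y$, we have $|A_s|+|A_s'|\le CK$. Their second moments on $\{|x_s|>K^3\}$ are negligible.

**Step 3: The quadratic variation.** Let $\mathcal T'$ consist of the times $s$ outside the first block for which $[s-K,s+K]\subset\mathcal T$. By (A.2), the other times contribute $\lesssim\Delta^{1/2}+hP$ to $\langle M_n\rangle$.

For $s\in\mathcal T'$ we freeze the model at time $s-2K$. Put $\varsigma=\sigma_{s-2K}$. Define $\mathring A_s,\mathring A_s'$ by the formulas for $A_s,A_s'$, with constant volatility $\varsigma$, the path $x_{s-2K}+\varsigma(W_\cdot-W_{s-2K})$, and $\kappa=\varsigma/\eta$. Choose $v$ so that $p_{t,t-K}=p^0_{t,t-K}$ holds exactly. By (B.2), $v=\rho+\varsigma\eta/2$ up to a negligible error.

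Conditionally on $\mathcal G_{s-2K}$, the true and frozen paths differ on the window by $O(K^C\omega)$ in $L^2$. The two tunings differ by $O(h^{1/16}+\rho)$. The derivatives of $g_p'$ in its argument and its variance are bounded. Those of $g_{p^0}'$ are $O(\rho^{-2})$, and $g'_{p^0}$ does not involve the tuning.

All four integrands are negligible in conditional mean when $|x_{s-2K}|>K^3$. With $Q_s=\mathring A_s^2+\mathring A_s'^2$, (A.2) therefore gives

$$h\int_{\mathcal T'}|A_s^2+A_s'^2-Q_s|\,ds\lesssim h^{1/16}+\rho+\omega\rho^{-2}.$$

On each piece, $\mathbb E[Q_s\mid\mathcal G_{s-2K}]=F(\sigma_{s-2K},x_{s-2K})$ for a deterministic function $F=F_n$. The differences $Q_s-F(\sigma_{s-2K},x_{s-2K})$ are uncorrelated at lags above $2K$. By (A.2), their integral has variance $\lesssim1/h$, so it vanishes in $L^2$ after multiplication by $h$.

The derivative bounds above also show that $F$ is Lipschitz in $\varsigma$ with constant $O(K^C\rho^{-2})$. It has Gaussian tails in its second argument, with variance $O(K)$. Lemma A.1 with $r=K^3$ now yields

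$$\langle M_n\rangle-h\int_{\mathcal T'-2K}\Big(\int_{\mathbb R}F(\sigma_s,y)\,dy\Big)d\lambda_s\to0\quad\text{in }L^1. \tag{B.3}$$

**Step 4: Evaluation of the constant.** Consider the frozen model on the whole time axis. Apply (B.1) with $g_v(y)$ replaced by $e^{\mathrm i\xi y-\xi^2v/2}$. Its first two lines vanish, so

$$e_t(\xi)=e^{\mathrm i\xi\tilde x_t-\xi^2v/2}-e^{\mathrm i\xi x_t-\xi^2\rho/2}$$

is a stochastic integral over $[t-K,t+K]$.

Let $\mathsf a_s(\xi),\mathsf a_s'(\xi)$ be given by the formulas for $\mathring A_s,\mathring A_s'$, with $g_v'(y)$ replaced by $e^{\mathrm i\xi y-\xi^2v/2}$. Itô's isometry and stationarity of increments give

$$\xi^2\,\mathbb E\big(|\mathsf a_s|^2+|\mathsf a_s'|^2\big)=\int_{-2K}^{2K}\mathbb E\big[e_t\overline{e_0}\big]dt .$$

The Fourier transform of $g_v'$ has squared modulus $(\pi_0^2\xi^2+\pi_1^2)e^{-\xi^2v}$. Plancherel's identity in the starting point therefore gives

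$$\int F(\varsigma,y)\,dy=\frac1{2\pi}\int_{\mathbb R}\Big(\pi_0^2+\frac{\pi_1^2}{\xi^2}\Big)\int_{-2K}^{2K}\mathbb E\big[e_t\overline{e_0}\big]\,dt\,d\xi. \tag{B.4}$$

To compute the expectation, first remove the truncation at lag $K$. This changes all variances by negligible amounts. With $k(u)=-\tfrac12\operatorname{sign}(u)e^{-\kappa|u|}$,

$$U_t:=x_t-\tilde x_t=\varsigma\int k(u-t)\,dW_u-\eta\int w(u-t)\,dB_u .$$

We have $\eta^2w'=\varsigma^2k$. Integration by parts then shows that $U_t$ is uncorrelated with every increment of $\tilde x$. Direct integration gives $\operatorname{Cov}(U_t,U_0)=\tfrac12\varsigma\eta e^{-\kappa|t|}$. Consequently,

$$\operatorname{Var}(\tilde x_t-\tilde x_0)+\varsigma\eta=\operatorname{Var}(\tilde x_t-x_0)+\tfrac12\varsigma\eta=\varsigma^2|t|+\varsigma\eta e^{-\kappa|t|}=:D(t).$$

Thus $\mathbb E[e_t\overline{e_0}]$ is a sum of four Gaussian characteristic functions, with signs $+,-,-,+$. Up to negligible errors, the first three variances equal $2\rho+D(t)$, and the last is $2\rho+\varsigma^2|t|$.

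Integrate over $\xi$ in (B.4). Up to a negligible error, the result is

$$\frac1{\sqrt{2\pi}}\int_{-2K}^{2K}\Big\{\pi_0^2\Big[(2\rho+\varsigma^2|t|)^{-1/2}-(2\rho+D(t))^{-1/2}\Big]+\pi_1^2\Big[(2\rho+D(t))^{1/2}-(2\rho+\varsigma^2|t|)^{1/2}\Big]\Big\}dt .$$

Substitute $u=\kappa|t|$. Uniformly for $\varsigma$ in compact subsets of $(0,\infty)$, this converges to

$$\pi_0^2\,\mathfrak c_0\,\eta^{1/2}\varsigma^{-3/2}+\pi_1^2\,\mathfrak c_1\,\eta^{3/2}\varsigma^{-1/2}.$$

The $h\,d\lambda$-mass of the times omitted in (B.3) tends to zero by (A.2). Hence $\langle M_n\rangle\to\Gamma$ in $L^1$. In particular, $M_n$ is bounded in $L^2$, and $Z_n$ is uniformly integrable.

**Step 5: Stable convergence.** Return to the original time scale, and write $M^n_t$ for the martingale with terminal value $M_n$. For bounded $\mathcal F_1$-measurable $V$, let $V_t=\mathbb E[V\mid\mathcal F_t]$. This is a $(\mathcal G_t)$-martingale orthogonal to $B$, and $d\langle V,W\rangle=u\,dt$ with $\mathbb E\int u^2dt<\infty$.

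By the support property of $A$ and the Cauchy–Schwarz inequality, the expected total variation of $\langle M^n,V\rangle$ is at most

$$C\Big(\mathbb E\int_0^1u_t^2\,\mathbf 1_{\{|X_t-a|\le hK^3\}}dt\Big)^{1/2}+o(1)\to0 .$$

Stop $M^n$ when its quadratic variation reaches $C_*+1$. For the stopped process, $\mathcal E^n=\exp(\mathrm i\xi M^n+\xi^2\langle M^n\rangle/2)$ is a bounded martingale. Integration by parts gives $\mathbb E[V\mathcal E^n_1]\to\mathbb EV$.

Now take $V=V'\mathbf 1_{\{\Gamma\le C_*\}}e^{-\xi^2\Gamma/2}$ with $V'$ bounded, use $\langle M_n\rangle\to\Gamma$, and let $C_*\to\infty$. We obtain

$$\mathbb E\big[V'e^{\mathrm i\xi M_n}\big]\to\mathbb E\big[V'e^{-\xi^2\Gamma/2}\big].$$

Conditioning on $\mathcal F_1$ extends this to bounded $\mathcal F$-measurable $V'$. $\square$

### Proof of Theorem 2.1

We use the original time scale. In every $L^p$, we have $\bar Y(s_{m,r})-X_{s_{m,r}}=O(h)$ for $r\ge1$, while $\Delta/R$ is of order $h$. The Burkholder–Davis–Gundy inequality gives, in every $L^p$ and uniformly in $m\ge1$,

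$$\hat\sigma_m^2-\sigma_{m\Delta}^2=O\big(h^{1/2}+R^{-1/2}+\Delta^\alpha\big),\qquad\hat\eta_m^2-\eta^2=O\big((n\Delta)^{-1/2}\big).$$

Both bounds are smaller than $h^{1/16}$ by a power of $h$.

For $m\ge1$, replace $(\hat\sigma_m,\hat\eta_m)$ by $(\sigma_{m\Delta},\eta)$ whenever the two pairs differ by more than $h^{1/16}$. This makes the tuning admissible. By Markov's inequality with large $p$, the probability of any replacement tends to zero. Proposition B.1 and the Cramér–Wold device complete the proof. $\square$

### Proofs of Proposition 2.2 and Corollary 4.1

Proposition B.1 gives $\hat\ell_t\to\ell_t$ in probability for each $t$. By monotonicity and the continuity of $\ell$, the convergence is uniform in $t$. The weights in $\hat\Gamma_k$ are bounded on $I_0$. Outside $I_0$ they converge uniformly to the continuous weights in (5). Hence $\hat\Gamma_k\to\Gamma_k$, and stable convergence gives the studentized limit.

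For two distinct levels, the martingale integrands from Step 2 are supported on disjoint sets, up to negligible errors. Their covariation therefore tends to zero. Step 5 applies to the difference of the two martingales, whose limiting variance is $\Gamma_1(a)+\Gamma_1(a')$. $\square$

## C Proof of Theorem 3.1

Fix $k$. Use the tuning $\kappa_t=\sigma_t/\eta$, $v_t=\sigma_t\eta/2$, which is admissible because $\sigma$ is deterministic. Let $Z_n$ be the resulting normalized error for $\theta_k$. We show that $Z_n$ is asymptotically normal conditionally on the data. In this section, $\sigma$ and $W$ are on the original time scale.

Split $[0,1]$ into $J$ equal intervals, and write $Z_n=\sum_jZ_{n,j}$ accordingly. Let $\mathcal H$ be generated by the data and by $X_{j/J}$, $j=0,\dots,J$. By the Markov property, the $Z_{n,j}$ are independent given $\mathcal H$. By Proposition B.1, they are uniformly integrable and converge jointly and stably to

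$$\zeta_j=\gamma_j^{1/2}N_j',\qquad\gamma_j=\Gamma_k(j/J)-\Gamma_k((j-1)/J),$$

with independent standard normal variables $N_j'$.

**Step 1: $\mathbb E[Z_{n,j}\mid\mathcal H]\to0$ in $L^1$.** Let $t$ be at distance at least $Kh^2$ from all points $j/J$. The other times can be discarded as in Step 1 of Proposition B.1. Put $i=\lceil nt\rceil$ and $q=q_i$, and for $l\in\mathbb Z$ define

$$\mathsf w_l=\frac{1-q}{1+q}\,q^{|l-i|},\qquad \mathsf k_l=\mathbf 1_{\{l\le i\}}-\sum_{l'\ge l}\mathsf w_{l'} .$$

Summing the geometric series gives

$$\mathsf w_l-\mathsf w_{l-1}=\frac{(1-q)^2}q\,\mathsf k_l. \tag{C.1}$$

Up to an error negligible in $L^2$,

$$U:=X_{i/n}-\tilde X_i=\sum_l\mathsf k_l\big(X_{l/n}-X_{(l-1)/n}\big)-\sum_l\mathsf w_l\epsilon_l ,$$

where the sums run over the window $|l-i|\le K/(2h^2)$.

Every centred linear combination of the variables generating $\mathcal H$ has the form

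$$S=\int_0^1G_s\sigma_s\,dW_s+\sum_la_l\epsilon_l .$$

On the window, $G$ takes a constant value $G_l$ on $((l-1)/n,l/n]$, and $a_l=G_l-G_{l+1}$. Write $s_l$ for the integral of $\sigma^2$ over that cell. Summation by parts and (C.1) give

$$\operatorname{Cov}(U,S)=\sum_l\mathsf k_lG_l\Big(s_l-\eta^2\frac{(1-q)^2}q\Big),$$

up to a negligible multiple of $\|S\|_2$.

The bracket is $O(K\omega/n)$. Also $\sum_l\mathsf k_l^2/n=O(h^2)$ and $\sum_lG_l^2/n\le C\|S\|_2^2$. By the Cauchy–Schwarz inequality, the projection of $U$ onto the space of all such $S$ has norm $O(Kh\omega)$. Further,

$$\operatorname{Var}U=\sum_l\mathsf k_l^2s_l+\eta^2\sum_l\mathsf w_l^2+o(h^3)=h^2\big(\sigma_t\eta/2+O(K\omega)\big),$$

and $\|X_t-X_{i/n}\|_2=O(h^2)$.

All variables here are jointly Gaussian. Given $\mathcal H$, the variable $X_t$ is therefore normal with mean $\mu_t$ and variance $h^2u_t$, where

$$\|\mu_t-\tilde X_i\|_2=O(Kh\omega),\qquad u_t=v_i+O(K\omega).$$

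The conditional expectation of the target is the time integral of $\varphi_{h^2u_t}(\mu_t-a)$ if $k=0$, and of $\Phi_{h^2u_t}(\mu_t-a)$ if $k=1$. For $k=0$, this follows by approximating the local time in $L^1$ with Lemma A.1, letting $r\to0$.

Lemma A.2 with $\varepsilon_n=K^2\omega$ now gives $\mathbb E[Z_{n,j}\mid\mathcal H]\lesssim h^{2\alpha-1/2}$. Hence this conditional expectation tends to zero in $L^1$.

**Step 2: Conditional normality.** We use a conditional form of Raikov's classical argument. Put

$$\tau(z)=|z|^3\wedge|z|,\qquad V_j=\mathbb E\big[Z_{n,j}^2\wedge1\mid\mathcal H\big].$$

For fixed $\xi$ we have

$$\big|e^{\mathrm i\xi z}-1-\mathrm i\xi z+\tfrac12\xi^2(z^2\wedge1)\big|\le C\tau(z),\qquad(z^2\wedge1)^2\le\tau(z).$$

Conditional independence then yields

$$\mathbb E\Big|\mathbb E\big[e^{\mathrm i\xi Z_n}\mid\mathcal H\big]-e^{-\xi^2\sum_jV_j/2}\Big|\le C\sum_j\Big(\mathbb E\big|\mathbb E[Z_{n,j}\mid\mathcal H]\big|+\mathbb E\,\tau(Z_{n,j})\Big),$$

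$$\mathbb E\Big(\sum_j\big(V_j-Z_{n,j}^2\wedge1\big)\Big)^2\le\sum_j\mathbb E\,\tau(Z_{n,j}).$$

Let $n\to\infty$. By Step 1 and uniform integrability, both right-hand sides have upper limit at most $C\sum_j\mathbb E\gamma_j^{3/2}$. This tends to zero as $J\to\infty$, because $\Gamma_k(\cdot)$ is continuous and $\Gamma_k$ has all moments. In the same limit, $\sum_j(\zeta_j^2\wedge1)\to\Gamma_k$ in probability.

Now condition on the data $\mathcal Y$ alone. The statistic $\hat\Gamma_k$ is $\mathcal Y$-measurable and consistent, so

$$\mathbb E\big[e^{\mathrm i\xi Z_n}\mid\mathcal Y\big]-e^{-\xi^2\hat\Gamma_k/2}\to0\quad\text{in }L^1. \tag{C.2}$$

**Step 3: The bound.** For any estimator, $n^{(1+2k)/8}(T_n-\theta_k)=Z_n+D_n$ with $D_n$ measurable with respect to $\mathcal Y$. Let $\chi\ge\mathbf 1_{[-z,z]}$ be smooth, even, compactly supported and nonincreasing on $[0,\infty)$. Fourier inversion and (C.2) give

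$$\mathbb E\chi(Z_n+D_n)=\mathbb E\chi\big(\hat\Gamma_k^{1/2}N_k+D_n\big)+o(1)\le\mathbb E\chi\big(\hat\Gamma_k^{1/2}N_k\big)+o(1).$$

The inequality holds because the convolution of two even unimodal functions is maximal at zero. Let $n\to\infty$, and then let $\chi$ decrease to $\mathbf 1_{[-z,z]}$. This proves (6).

The last display remains valid with any uniformly bounded, nonnegative, $\mathcal Y$-measurable weights. A density that is a function of the path $X$ can be approximated in $L^1$ by bounded continuous functions of finitely many values $X_t$. These values are consistently estimated from the data. This proves the extension to absolutely continuous laws.

For $(X_0,\sigma)$ independent of $W$, condition on it and apply Fatou's lemma. $\square$
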